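# The Exact Law of the Constrained Weighted Bayesian Bootstrap

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the finite-sample law of the weighted Bayesian bootstrap under arbitrary polyhedral constraints when the likelihood is affine in a $p$-dimensional parameter. For every data set, a sample is an exact posterior draw on its active face, once at most $p$ observations are left out. With Gumbel and Gaussian perturbations, the result extends to discrete exponential families and Gaussian models. It also holds in infinite dimensions and without log-concavity. A single concave maximization returns an exact draw from a Dirichlet process mixture posterior, conditional on the latent labels of a few observations. For univariate Gaussian mixtures with bounded locations, the expected number of these labels is $O(\log n+\max_i|x_i|)$. For finite mixtures, no polynomial-time sampler improves the worst-case number by more than a constant factor unless NP = RP. Consequences include non-asymptotic error bounds and a closed-form weight that makes the method exact for truncated Gaussian posteriors.

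## 1 Introduction

Constraints often make a posterior hard to sample while leaving its mode easy to compute. The weighted likelihood bootstrap of Newton and Raftery (1994) exploits this gap by maximizing a randomly weighted log-likelihood and reporting the maximizer as an approximate posterior draw. Later work adds prior terms, general losses and multimodal models (Newton et al., 2021; Lyddon et al., 2019; Fong et al., 2019). Rosen and Xu (2026) add constraints, giving the constrained weighted Bayesian bootstrap (CWBB), and prove asymptotic normality under smooth equality constraints.

The justification for these methods as approximations to a parametric posterior is asymptotic. It consists of normal limits, Edgeworth expansions (Pompe, 2021), and consistency or contraction results for sparse regression (Ng and Newton, 2022; Nie and Ročková, 2023). These results say little about the problems where an optimizer is most attractive, such as those with many active inequalities or an infinite-dimensional parameter. Even the prior that the method implicitly uses is known only in simple cases (Li et al., 2026, Appendix B).

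Exact results exist in two classical settings. In the multinomial model, Dirichlet weights reproduce a Dirichlet posterior (Rubin, 1981). For Gaussian posteriors, Everink et al. (2023a,b) show that perturbed least squares with polyhedral constraints or penalties has a density proportional to the posterior on each face. For mixtures, the weighted nonparametric maximum likelihood estimator is in use (Wang et al., 2024), and Jiang (2026) bounds the support size of a gamma-weighted version. We know of no exact relation between its law and a Bayesian mixture posterior.

In this work, we identify the law of the samples by asking which posterior they are exact for. The answer is the intended posterior with a few observations changed, and the number changed is at most the dimension of the active face. For mixtures, the data need not be changed at all, since the sampler only fixes a few latent labels. No assumption is made about the sample size or about how the data were generated.

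Several ingredients are known. Changing variables through optimality conditions underlies randomize-then-optimize (Bardsley et al., 2014). The form "likelihood times expected Jacobian" is familiar from fiducial inference and conditional Monte Carlo (Lindqvist and Taraldsen, 2005; Hannig et al., 2016; Thomas and Hannig, 2026). Some discrete fiducial distributions are known to be conjugate posteriors (Veronese and Melilli, 2018). We also use weighted analytic centers (Atkinson and Vaidya, 1992) and Gumbel perturbations (Papandreou and Yuille, 2011). Our contribution is to show that the weights separate the primal and dual variables exactly, and that the remaining Jacobian expands into posteriors.

## 2 Methods

We consider posteriors $\tilde\pi(\theta)\propto L(\theta)\mathbf 1(\theta\in\tilde\Theta)$, where $\tilde\Theta\subset\mathbb R^p$ is a polyhedron and

$$
L(\theta)=\exp\Big\{c^\top\theta-\tfrac12\|C\theta\|_2^2\Big\}\prod_{j=1}^m s_j(\theta)^{\alpha_j}\prod_{i=1}^n f_i(y_i\mid\theta). \tag{1}
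$$

The *affine factors* $s_j(\theta)=b_j+a_j^\top\theta$ are nonnegative on $\tilde\Theta$, and $\alpha_j>0$. They arise from mixture weights, shape-constrained histograms and Poisson inverse problems. The *discrete factors* are exponential families on countable sets $\mathcal Y_i$,

$$
f_i(y\mid\theta)=\frac{e^{u_{iy}(\theta)}}{\sum_{y'\in\mathcal Y_i}e^{u_{iy'}(\theta)}},\qquad u_{iy}(\theta)=o_{iy}+t_{iy}^\top\theta .
$$

They include logistic, multinomial and Poisson regression. Any of the three groups of factors may be absent. We give each group its own perturbation and maximize the concave function

$$
\Phi(\theta)=c^\top\theta-\tfrac12\|C\theta\|_2^2+\xi^\top C\theta+\sum_{j}w_j\log s_j(\theta)+\sum_{i}\Big[u_{iy_i}(\theta)-\max_{y}\{u_{iy}(\theta)+g_{iy}\}\Big]. \tag{2}
$$

**Algorithm 1.** *Factorwise weighted bootstrap.*

1. Draw $\xi\sim N(0,I)$, $w_j\sim\mathrm{Gamma}(\alpha_j,1)$ and standard Gumbel $g_{iy}$, all independently.
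2. Output the maximizer $\check\theta$ of (2) over $\tilde\Theta$, taking the lexicographically smallest if there are several.

Suppose the only factors are likelihood terms $s_j(\theta)=f_\theta(x_j)$ with $\alpha_j=1$. Normalizing the weights does not move the maximizer, so Algorithm 1 is then CWBB with a flat prior on $\tilde\Theta$.

The same idea applies to nonparametric mixtures. Let $\mathcal Z$ be a compact metric space, let $H$ be a probability measure on it with full support, and consider

$$
P\sim\mathrm{DP}(\nu H),\qquad z_i\mid P\sim P,\qquad x_i\mid z_i\sim k(\cdot,z_i)\qquad(i=1,\dots,n).
$$

Write $f_P(x)=\int k(x,z)P(dz)$, and let $\Pi$ be the posterior of $P$. Draw $w_1,\dots,w_n\sim\mathrm{Exp}(1)$, $w_0\sim\mathrm{Gamma}(\nu,1)$ and $Q\sim\mathrm{DP}(\nu H)$ independently. Then maximize over probability measures $P$ the concave function

$$
\sum_{i=1}^n w_i\log f_P(x_i)-w_0\,\mathrm{KL}(Q\,\|\,P). \tag{3}
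$$

We allow $\nu=0$. The penalty is then absent, and (3) is the weighted likelihood bootstrap for the nonparametric maximum likelihood estimator.

**Illustrative example.** Consider $N(y,1)$ restricted to $\theta\ge0$, and treat the constraint as an affine factor with $\alpha=1$. We maximize $-(\theta-y-\xi)^2/2+w\log\theta$. Setting $\lambda=w/\theta$, stationarity gives $\xi=\theta-\lambda-y$ and $w=\theta\lambda$. This map has Jacobian $\theta+\lambda$, so $(\theta,\lambda)$ has density proportional to

$$
e^{-(\theta-\lambda-y)^2/2}\,e^{-\theta\lambda}\,(\theta+\lambda)=e^{-(\theta-y)^2/2}\,e^{-\lambda^2/2-\lambda y}\,(\theta+\lambda).
$$

The cross term from the Gaussian perturbation cancels the one from the exponential weight. The two terms of the Jacobian then give two posteriors, with priors $\theta$ and $1$. In particular, keeping the draw with probability $\lambda/(\theta+\lambda)$ yields an exact truncated normal sample.

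## 3 Theory

The first theorem requires only feasibility, finite normalizing sums and a proper posterior. These are stated as Conditions 1–3 in the Supplementary Material.

**Theorem 1.** *Let $\check\theta$ be a sample from Algorithm 1, and let $F$ be the face of $\tilde\Theta$ containing it in its relative interior. There are a random set $B\subset\{1,\dots,m\}$ and random numbers $\omega_{iy}\in[0,1]$ with*

$$
|B|+\sum_{i,y}\omega_{iy}\le\dim F, \tag{4}
$$

*such that, conditionally on $(F,B,\omega)$, the density of $\check\theta$ on $F$ is proportional to*

$$
L(\theta)\prod_{j\in B}s_j(\theta)^{-1}\prod_{i,y}f_i(y\mid\theta)^{\omega_{iy}}. \tag{5}
$$

*Equality holds in (4) when $C=0$.*

For mixtures, the posterior of $P$ given the data and the labels $z_i=\zeta_i$, $i\in B$, is

$$
\Pi_{B,\zeta}(dP)\propto\prod_{i\notin B}f_P(x_i)\;\mathrm{DP}\Big(\nu H+\sum_{i\in B}\delta_{\zeta_i}\Big)(dP).
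$$

We call these labels *pinned*.

**Theorem 2.** *Let $\nu\ge0$, and let each $k(x_i,\cdot)$ be positive and continuous. There is a random triple $(\check P,B,\zeta)$, defined jointly with the weights, such that $\check P$ almost surely maximizes (3) and*

$$
\check P\mid(B,\zeta)\ \sim\ \Pi_{B,\zeta}.
$$

*The expected number of pinned labels is*

$$
\mathbb E|B|=\frac{n}{n+\nu}+\sum_{i=1}^n\operatorname{cov}\{w_i,\log f_{\check P}(x_i)\}. \tag{6}
$$

*If a positive kernel $\tilde k(x_i,z)=\sum_{l=1}^r\phi_l(x_i)\psi_l(z)$ satisfies $|\log\tilde k-\log k|\le\epsilon$ for all $i$ and $z$, then*

$$
\mathbb E|B|\le r+3n^2\epsilon. \tag{7}
$$

Theorem 1 says that affine observations are deleted, discrete observations are added, and Gaussian terms are unchanged. The changes can be generated from the solver's output. The numbers $\omega$ come from the multipliers of tied maxima in (2), and $B$ is a determinantal sample from the rows of the Hessian.

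For CWBB with an affine likelihood, the implied prior on $F$ is therefore

$$
\sum_{|B|=\dim F}c_B\prod_{j\in B}f_\theta(x_j)^{-1}
$$

with data-dependent constants $c_B\ge0$. For Bernoulli data this reduces to Haldane's prior $\theta^{-1}+(1-\theta)^{-1}$.

Theorem 1 also clarifies the suggestion of Rosen and Xu (2026) that active inequalities can be treated as equalities. This is valid for the constraints active *at the draw*. Those need not be the constraints active at the true parameter, even asymptotically (Andrews, 2000).

Theorem 2 says that the bootstrap and the posterior are mixtures of the same conditional posteriors. They differ only in how the pinned labels are chosen. The sum in (6) is a covariance penalty in the sense of Efron (2004), so the number of pinned labels is the bootstrap's own estimate of the effective dimension. If (3) has several maximizers, the theorem selects one, and all give the same fitted values $f_P(x_i)$. If $\mathcal Z$ is finite and $\nu>0$, the maximizer is unique and $|B|\le|\mathcal Z|$.

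These identities give error bounds relative to the unchanged posterior. Let $\tilde\pi_F$ be $L$ normalized on $F$, and let $\check\pi_F$ be the law of $\check\theta$ given a face $F$ of positive probability.

**Corollary 1.** *The following hold for every data set.*

*(a) If there are no discrete factors and all $\alpha_j\ge1$, then $\mathrm{KL}(\tilde\pi_F\,\|\,\check\pi_F)\le\dim F$.*

*(b) Fix $\theta_0\in F$ with $L(\theta_0)>0$. Let $\rho(\theta)$ be the supremum of the absolute changes in the functions $\log s_j$ and $\log f_i(y\mid\cdot)$ between $\theta_0$ and $\theta$. Then*

$$
d_{\mathrm{TV}}(\tilde\pi_F,\check\pi_F)\le\mathbb E_{\tilde\pi_F}\exp\{\rho(\theta)\dim F\}-1.
$$

*(c) In Theorem 2, suppose $\mathcal Z$ is finite and $\nu>0$. Put $\nu_{\min}=\min_z\nu H\{z\}$ and $\kappa=\max_{i,z,z'}k(x_i,z)/k(x_i,z')$. Then*

$$
\mathrm{KL}(\text{law of }\check P\,\|\,\Pi)\le\mathbb E|B|\,\log\{\kappa(n+\nu)/\nu_{\min}\}.
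$$

Part (c) allows Dirichlet parameters below one, where the posterior need not be log-concave. Sontag and Roy (2011) show that sampling such posteriors is NP-hard in a restricted regime. The next proposition shows that hardness persists when a small fraction of labels may be pinned. Thus the bound $|B|\le|\mathcal Z|$ is optimal up to a constant among efficient samplers.

**Proposition 1.** *There are constants $\nu_0,\epsilon\in(0,1)$ for which the following task has no randomized polynomial-time algorithm unless NP = RP. The input is a nonnegative rational kernel with $K$ components, and the prior is $\mathrm{Dirichlet}(\nu_0,\dots,\nu_0)$. The output must be a label vector within total variation distance $1/2$ of one generated as follows. First draw $P$ from some mixture of posteriors, each with at most $\epsilon K$ feasibly pinned labels. Then draw each label given $P$ and its observation.*

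## 4 Examples

### 4.1 Gaussian Models under Linear Inequalities

Order-constrained regression and option price surfaces, both studied by Rosen and Xu (2026), lead to truncated Gaussian posteriors when the variance is known. With hard constraints, Algorithm 1 places mass on the boundary, where the posterior has none. Weighting the constraints as in the illustrative example removes this mass, and the remaining error has a closed form.

**Proposition 2.** *Let $\tilde\pi$ be $N(\mu,\Sigma)$ restricted to $\{s_1\ge0,\dots,s_m\ge0\}$, with all $s_j$ positive at some point. Run Algorithm 1 with every $s_j$ as an affine factor and $\alpha_j=1$. Put $\lambda_j=w_j/s_j(\check\theta)$, let $A$ have rows $a_j^\top$, and define*

$$
J=\det\{\operatorname{diag}(s(\check\theta))+\operatorname{diag}(\lambda)A\Sigma A^\top\}.
$$

*Reweighting the draws by $1/J$ gives exactly $\tilde\pi$. The Kullback–Leibler divergence of the reweighted law of $(\check\theta,\lambda)$ from the original law is at most $\log m!+\gamma m$, where $\gamma$ is Euler's constant.*

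The bound does not depend on the dimension, the data or the probability of the constraint set. It is useful when $m$ is small.

### 4.2 Logistic Regression

For binary responses, Algorithm 1 is the linear program

$$
\min_{\theta\in\tilde\Theta}\ \sum_{i=1}^n\{(x_i^\top\theta-e_i)_+-y_ix_i^\top\theta\},
$$

where the $e_i$ are standard logistic variables. By Theorem 1, its solution is an exact flat-prior posterior draw on $F$ after adding $\dim F$ observations. These have covariates taken from the sample and responses in $[0,1]$.

If $\|x_i\|_2\le1$, then $\rho(\theta)\le\|\theta-\theta_0\|_2$ in Corollary 1(b). For fixed $p$, the total variation error on $F$ is therefore $O(n^{-1/2})$ whenever $\tilde\pi_F$ has exponential tails at that scale.

### 4.3 Gaussian Mixtures

The number of atoms of the Gaussian nonparametric maximum likelihood estimator is known to be logarithmic for univariate sub-Gaussian data (Polyanskiy and Wu, 2020). The number of pinned labels is similarly small, for every prior strength.

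**Corollary 2.** *Let $k(\cdot,z)$ be the $N(z,I_q)$ density, with $\mathcal Z$ contained in the ball of radius $R$ about the origin. For every data set, every $\nu\ge0$ and every $H$,*

$$
\mathbb E|B|\le1+\big\lceil 8R\max_i\|x_i\|_2+2\log n+2\big\rceil^{q}.
$$

For fixed $R$ and $q$ and $\max_i\|x_i\|_2=O(\log n)$, one concave program thus samples the Dirichlet process posterior exactly, given $O(\log^q n)$ labels on average. Suppose further that $\mathcal Z$ is a grid and $1/\nu_{\min}$ and $\nu$ are at most polynomial in $n$. Then Corollary 1(c) bounds the divergence from the full posterior by $O(\log^{q+1}n)$.

## 5 Discussion

In the models above, random weighting is an exact Bayesian computation for a slightly different problem. Theorems 1 and 2 identify that problem at every sample size, on the boundary of the constraint set and in infinite dimensions. Assessing the approximation becomes a question about the sensitivity of a posterior to a few observations or labels.

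That sensitivity can be substantial, and we do not claim total variation accuracy in general. A few pinned labels can be very informative about a mixing distribution. Our results are also conditional on the data and make no claim about frequentist coverage.

The cancellation uses affine structure, so curved constraints and the positive-definite cone are not covered. For discrete and Gaussian factors, it requires the perturbations in (2) in place of Dirichlet weights. An efficient analogue for $\log\det$ would extend the theory to graphical models.

---

# Supplementary Material

## A Proof of Main Results

### A.1 Proof Preliminaries

Let $A$ have rows $a_j^\top$, and let $M$ be $C$ stacked above $A$. Theorem 1 assumes the following.

**Condition 1 (Feasibility).** $\tilde\Theta$ is a finite intersection of closed half-spaces, possibly of lower dimension. Every $s_j$ is nonnegative on it, and all are positive at some point of it.

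**Condition 2 (Finite normalizers).** $\sum_y e^{u_{iy}(\theta)}<\infty$ for all $i$ and all $\theta\in\mathbb R^p$.

**Condition 3 (Propriety).** $L(\theta)\to0$ as $\|\theta\|_2\to\infty$ in $\tilde\Theta$.

We use four published facts.

- **(F1)** If a density $\pi$ on a convex set satisfies $-\nabla^2\log\pi\succeq\beta\,\nabla g\nabla g^\top$ with $\beta>0$, then $\operatorname{var}_\pi(g)\le1/\beta$. This is a case of the inequality of Brascamp and Lieb (1976).
- **(F2)** A nonnegative log-concave variable $X$ is dominated in convex order by the exponential variable with the same mean (Barlow and Proschan, 1975). Hence $\mathbb EX^m\le m!(\mathbb EX)^m$ and $\mathbb E\log X\ge\log\mathbb EX-\gamma$.
- **(F3)** If finite measures $\beta_l$ converge weakly to $\beta\neq0$, then $\mathrm{DP}(\beta_l)$ converges weakly to $\mathrm{DP}(\beta)$ (Ghosal and van der Vaart, 2017, Theorem 4.16).
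- **(F4)** For some $\epsilon_0>0$, approximating minimum vertex cover on 3-regular graphs within $1+\epsilon_0$ is NP-hard (Alimonti and Kann, 2000; Chlebík and Chlebíková, 2006).

**Lemma 1.** *Almost surely, each maximum in (2) is locally a maximum of finitely many affine functions, and the maximizers of $\Phi$ form a nonempty compact convex set.*

*Proof.* On a cube, $u_{iy}$ is largest at a vertex. Condition 2 therefore gives $\sum_y\sup e^{u_{iy}}<\infty$, with the supremum taken over the cube. Since $\mathrm{pr}(g_{iy}>x)\le e^{-x}$, the Borel–Cantelli lemma shows that only finitely many functions $u_{iy}+g_{iy}$ exceed any fixed level on the cube. This proves the first claim.

Take a ray in $\tilde\Theta$ with direction $v\ne0$, starting where all $s_j>0$. By Condition 3 and concavity, $\log L$ has negative asymptotic slope along it. The slope of $\Phi$ is the same. Indeed, both slopes are $-\infty$ if $Cv\ne0$. Otherwise the term in $\xi$ is constant, the terms $\log s_j$ have slope zero, and both the maximum and the log-sum-exp have slope $\sup_y t_{iy}^\top v$. Thus $\Phi$ has no direction of recession, and the second claim follows (Rockafellar, 1970, Section 27). ∎

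**Lemma 2.** *Fix $\theta$, $i$, a finite set $T\subset\mathcal Y_i$ and $y^0\in T$. Consider the density of $(g_{iy}-g_{iy^0})_{y\in T\setminus\{y^0\}}$ at the point where the values $u_{iy}(\theta)+g_{iy}$, $y\in T$, are tied. Its product with the conditional probability that all other values are smaller is $(|T|-1)!\prod_{y\in T}f_i(y\mid\theta)$.*

*Proof.* Let $Z=\sum_y e^{u_{iy}(\theta)}$. Integrating over the common value $\tau$ gives

$$
\int\prod_{y\in T}e^{u_{iy}(\theta)-\tau}\exp(-Ze^{-\tau})\,d\tau=(|T|-1)!\,Z^{-|T|}\prod_{y\in T}e^{u_{iy}(\theta)}.\qquad∎
$$

### A.2 Proof of Proposition 1

Take a 3-regular graph with $K\ge4$ vertices and minimum vertex cover size $\tau$. It has $3K/2$ edges, so $\tau\ge K/2$. Use one observation per edge and one component per vertex, uniform on its three incident edges. A feasible label vector assigns each edge to an endpoint. The components it uses form a vertex cover, whose size we denote by $U$.

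If component $z$ has $n_z\le3$ labels, the posterior weight of the vector is proportional to

$$
\prod_z\nu_0(\nu_0+1)\cdots(\nu_0+n_z-1)\in[\nu_0^U,\ 6^K\nu_0^U].
$$

Fix at most $\epsilon K$ pinned labels. Some compatible vector has $U\le\tau+\epsilon K$, and there are at most $2^{3K/2}$ vectors. The conditional probability that $U>\tau+2\epsilon K$ is therefore at most $(17\nu_0^{\epsilon})^K$. For rational $\nu_0\le34^{-1/\epsilon}$, this is at most $2^{-K}$.

Redrawing the pinned labels given $P$ adds at most $\epsilon K$ components. The supposed algorithm thus returns a cover of size at most $(1+6\epsilon)\tau$ with probability at least $1/2-2^{-K}>1/4$. Taking $\epsilon=\min(\epsilon_0,1)/6$ and repeating, (F4) gives NP $\subset$ BPP, and hence NP = RP. ∎

### A.3 Proof of Theorem 1

**Step 1: patterns.** A *pattern* consists of a face $F$, on whose relative interior all $s_j$ are positive, and finite nonempty sets $T_i\subset\mathcal Y_i$. It *occurs* if $\check\theta\in\operatorname{ri}F$ and $T_i$ is the set attaining the $i$th maximum in (2) at $\check\theta$. There are countably many patterns, and by Lemma 1 exactly one occurs almost surely.

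Fix a pattern and elements $y_i^0\in T_i$. Let $V$ be the direction space of $F$, and put $d=\dim F$ and $e=\sum_i(|T_i|-1)$. Define vectors in $\mathbb R^e$, indexed by $i$ and $y\in T_i\setminus\{y_i^0\}$, by

$$
\Delta=(g_{iy}-g_{iy_i^0}),\qquad\delta(\theta)=(u_{iy_i^0}(\theta)-u_{iy}(\theta)).
$$

When the pattern occurs, $\Delta=\delta(\check\theta)$. Since $\Delta$ has a density, the pattern has probability zero unless $\delta$ maps the affine hull of $F$ onto $\mathbb R^e$. Assume that it does. Let $W\subset V$ be the kernel of the linear part of $\delta$ on $V$, so that $\dim W=d-e$.

**Step 2: optimality depends only on dual variables.** Suppose $\theta\in\operatorname{ri}F$ has maximizing sets $T_i$. Put

$$
\eta=\xi-C\theta,\qquad\lambda_j=w_j/s_j(\theta).
$$

The cone $\mathcal T$ of feasible directions is the same at all points of $\operatorname{ri}F$. For small $v\in\mathcal T$ we have $\Phi(\theta+v)-\Phi(\theta)=D(v)-R(v)$, where

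$$
D(v)=\Big(c+C^\top\eta+A^\top\lambda+\sum_i t_{iy_i}\Big)^{\!\top}v-\sum_i\max_{y\in T_i}t_{iy}^\top v,
$$

$$
R(v)=\tfrac12\|Cv\|_2^2+\sum_jw_j\Big\{\frac{a_j^\top v}{s_j}-\log\Big(1+\frac{a_j^\top v}{s_j}\Big)\Big\}.
$$

The remainder $R$ is nonnegative and $O(\|v\|_2^2)$, and it vanishes exactly when $Mv=0$. By concavity, $\theta$ is the lexicographically smallest maximizer if and only if

- (i) $D\le0$ on $\mathcal T$, and
- (ii) no lexicographically negative $v\in\mathcal T$ satisfies both $D(v)=0$ and $Mv=0$.

These conditions involve $(\eta,\lambda)$ but not $\theta$. Let $\Lambda$ be the set of pairs with $\lambda>0$ that satisfy them. It is semialgebraic, and we may assume it is nonempty.

On the subspace $W\subset\mathcal T$ the function $D$ is linear, so (i) forces $D=0$ on $W$. Then (ii) shows that $M$ is injective on $W$. Hence $\Lambda$ lies in the affine space

$$
\mathcal A=\{(\eta,\lambda):D=0\text{ on }W\},
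$$

which has codimension $d-e$.

By (i), the origin maximizes $D$ over $V$. There are therefore probability vectors $q_i$ on $T_i$ such that

$$
c+C^\top\eta+A^\top\lambda+\sum_i\Big(t_{iy_i}-\sum_{y\in T_i}q_{iy}t_{iy}\Big)\ \perp\ V. \tag{8}
$$

Surjectivity of $\delta$ makes $q$ unique, and so $q$ is an affine function of $(\eta,\lambda)\in\Lambda$.

**Step 3: change of variables.** On $\operatorname{ri}F\times\Lambda$, define

$$
\Gamma(\theta,\eta,\lambda)=\big(\eta+C\theta,\ (\lambda_js_j(\theta))_j,\ \delta(\theta)\big).
$$

This map recovers $(\xi,w,\Delta)$. Its domain lies in $\operatorname{aff}F\times\mathcal A$, which has the same dimension as its target.

The map is injective. If two points have the same image, then $v=\theta'-\theta\in W$. Subtracting their equations $D(v)=0$ gives

$$
\|Cv\|_2^2+\sum_j\frac{w_j(a_j^\top v)^2}{s_j(\theta)s_j(\theta')}=0.
$$

Thus $Mv=0$, so $v=0$ and the points coincide.

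To compute the Jacobian, let the columns of $U$ be a basis of $W$. Let the columns of $U'$ be a basis of $\ker(MU)^\top$, which is the direction space of $\mathcal A$. The derivative of $\delta$ vanishes in these directions and is a constant isomorphism on a complement of $W$ in $V$. Up to a constant, the absolute Jacobian is therefore

$$
\big|\det[\operatorname{diag}(I,\lambda)MU,\ \operatorname{diag}(I,s)U']\big|=\prod_js_j\cdot\big|\det[\operatorname{diag}(I,\lambda/s)MU,\ U']\big|.
$$

Multiplying the last matrix on the left by the constant invertible matrix $[MU,U']^\top$ makes it block triangular. The Jacobian is thus a constant times $\mathcal J\prod_js_j$, where

$$
\mathcal J=\det\Big\{U^\top\Big(C^\top C+\sum_j\frac{\lambda_j}{s_j(\theta)}a_ja_j^\top\Big)U\Big\}.
$$

By Step 2, the pattern occurs exactly when two things hold. First, $(\xi,w,\Delta)$ lies in the image of $\Gamma$. Second, at the corresponding $\theta$, the values indexed outside each $T_i$ are smaller than the tied values. By Lemma 2, the joint density of $(\check\theta,\eta,\lambda)$ on this event is a constant times

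$$
e^{-\|\eta+C\theta\|_2^2/2}\prod_j\lambda_j^{\alpha_j-1}s_j^{\alpha_j}e^{-\lambda_js_j}\prod_i\prod_{y\in T_i}f_i(y\mid\theta)\cdot\mathcal J. \tag{9}
$$

**Step 4: cancellation and expansion.** By (8), the following ratio does not depend on $\theta\in F$:

$$
\frac{\exp\{-\eta^\top C\theta-\sum_j\lambda_js_j(\theta)\}\prod_i\prod_{y\in T_i}f_i(y\mid\theta)^{q_{iy}}}{e^{c^\top\theta}\prod_if_i(y_i\mid\theta)}.
$$

Set $\omega_{iy}=1-q_{iy}$ for $y\in T_i$ and $\omega_{iy}=0$ otherwise, so that $\sum\omega_{iy}=e$. For some function $h$, the density (9) equals

$$
h(\eta,\lambda)\,L(\theta)\prod_{i,y}f_i(y\mid\theta)^{\omega_{iy}}\cdot\mathcal J. \tag{10}
$$

The Cauchy–Binet formula gives

$$
\mathcal J=\sum_I\det\{(MU)_I\}^2\prod_{j\in B(I)}\frac{\lambda_j}{s_j(\theta)}. \tag{11}
$$

Here $I$ ranges over sets of $d-e$ rows of $M$, and $B(I)$ indexes those rows of $I$ that come from $A$.

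Given the solution, draw $I$ with probability proportional to its term in (11), and put $B=B(I)$. The joint density of $(\check\theta,\eta,\lambda,I)$ is then (5) times a function of $(\eta,\lambda,I)$ alone. So (5) is the conditional density of $\check\theta$ given the pattern and $(\eta,\lambda,I)$. It depends on them only through $(F,B,\omega)$, which proves the main claim.

Finally, $|B|+\sum\omega_{iy}\le(d-e)+e=d$. If $C=0$, only rows of $A$ contribute to (11), and equality holds. ∎

### A.4 Proof of Theorem 2

We first treat finite $\mathcal Z$ with $\nu>0$, and then pass to the limit.

**Step 1: the law for finite $\mathcal Z$.** Put $\nu_z=\nu H\{z\}$. The variables $G_z=w_0Q\{z\}$ are independent $\mathrm{Gamma}(\nu_z,1)$. For $\mu\in[0,\infty)^{\mathcal Z}$, write $s_i(\mu)=\sum_zk(x_i,z)\mu_z$ and consider

$$
\mathcal V(w,G)=\max_\mu\Big\{\sum_iw_i\log s_i(\mu)+\sum_zG_z\log\mu_z-\sum_z\mu_z\Big\}.
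$$

Separating the total mass of $\mu$ from its normalization shows that the unique maximizer is $\check\mu=\sigma\check P$, where $\sigma=w_0+\sum_iw_i$.

This program is Algorithm 1 with $C=0$, affine factors $s_i$ and $\mu_z$, and $F$ the whole orthant. Theorem 1 deletes exactly $|\mathcal Z|$ factors. Let $B$ index the deleted observations, and let $S$ index the prior factors that are *not* deleted. Then $|S|=|B|$, and by (11) the matrix $\{k(x_i,z)\}_{i\in B,z\in S}$ is nonsingular.

The conditional density of $\check\mu$ is proportional to

$$
e^{-\sum_z\mu_z}\prod_{i\notin B}s_i(\mu)\prod_z\mu_z^{\nu_z-1+\mathbf 1(z\in S)}.
$$

After normalization, $\check P$ has law $\Pi_{B,\zeta}$ for any bijection $\zeta:B\to S$. This step also holds for nonnegative kernels with no zero row, since nonsingularity supplies a bijection with all $k(x_i,\zeta_i)>0$.

**Step 2: counting the labels.** Let $a_i=\nabla s_i$, and evaluate at $\check\mu$ the matrices

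$$
\mathcal H_0=\operatorname{diag}(G_z/\mu_z^2),\qquad\mathcal H=\mathcal H_0+\sum_iw_ia_ia_i^\top/s_i^2 .
$$

By (11), the probability that $i\in B$ given the weights is $w_ia_i^\top\mathcal H^{-1}a_i/s_i^2$. The envelope and implicit function theorems give, for derivatives in $w_i$,

$$
\partial_i\mathcal V=\log s_i(\check\mu),\qquad\partial_i^2\mathcal V=a_i^\top\mathcal H^{-1}a_i/s_i^2 .
$$

The function $\mathcal V$ is smooth up to $w_i=0$ and grows at most polynomially. Integrating by parts twice against $e^{-w_i}$ gives

$$
\mathbb E|B|=\sum_i\mathbb E[w_i\partial_i^2\mathcal V]=\sum_i\mathbb E[(w_i-1)\partial_i\mathcal V]=\sum_i\mathbb E\big[\mathcal V|_{w_i=0}+(w_i-2)\mathcal V\big]. \tag{12}
$$

Now $\partial_i\mathcal V=\log f_{\check P}(x_i)+\log\sigma$, and $\mathbb E[(w_i-1)\log\sigma]=\mathbb E[w_i/\sigma]=1/(n+\nu)$. The middle expression in (12) therefore gives (6).

For the kernel $\tilde k$, nonsingularity in Step 1 forces $|B|\le r$. Replacing $k$ by $\tilde k$ changes $\mathcal V$ by at most $\epsilon\sum_jw_j$. Since $\mathbb E(w_i-2)^2=\mathbb Ew_i^2=2$, each term of the last sum in (12) changes by at most

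$$
\epsilon\{(n-1)(1+\sqrt2)+2\}\le3n\epsilon.
$$

This proves (7).

We record one further bound. The eigenvalues of $\mathcal H^{-1}\mathcal H_0$ lie in $(0,1]$, so their product is at most any Rayleigh quotient. Hence

$$
\mathrm{pr}(B=\emptyset\mid w,G)=\frac{\det\mathcal H_0}{\det\mathcal H}\le\frac{\check\mu^\top\mathcal H_0\check\mu}{\check\mu^\top\mathcal H\check\mu}=\frac{w_0}{\sigma}. \tag{13}
$$

**Step 3: passage to the limit.** Let $\varphi_l$ map $\mathcal Z$ measurably to a nearest point of a finite $1/l$-net. Each fibre contains an open ball, and so has positive $H$-measure. Put $\nu_l=\nu$ if $\nu>0$, and $\nu_l=1/l$ if $\nu=0$.

Apply Steps 1 and 2 with base measure $\nu_lH\circ\varphi_l^{-1}$ to obtain $(w,w_{0,l},Q_l,P_l,B_l,\zeta_l)$. When $\nu>0$, take $w_{0,l}=w_0$ and $Q_l=Q\circ\varphi_l^{-1}$. The sequence is tight, so a subsequence converges in law to some $(w,w_0,Q,\check P,B,\zeta)$. If $\nu=0$, then $w_0=0$, and $B\ne\emptyset$ almost surely by (13).

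Write $\Psi(w,w_0,Q,P)$ for (3), with $0\cdot\infty=0$, and write $\Psi^*$ for its maximum over $P$. The function $\Psi$ is jointly upper semicontinuous. Put

$$
\epsilon_l=\max_i\sup_z|\log k(x_i,\varphi_l(z))-\log k(x_i,z)|,
$$

which tends to zero.

If $\nu>0$, compare $P_l$ with $P\circ\varphi_l^{-1}$. The data processing inequality gives

$$
\Psi(w,w_{0,l},Q_l,P_l)\ge\Psi^*-\epsilon_l\sum_iw_i.
$$

If $\nu=0$, compare instead with $(1-1/l)P\circ\varphi_l^{-1}+Q_l/l$. This loses at most a further $w_{0,l}\log l-\log(1-1/l)\sum_iw_i$, which tends to zero in mean.

In both cases the portmanteau theorem yields

$$
\mathbb E\arctan\Psi(w,w_0,Q,\check P)\ge\mathbb E\arctan\Psi^* .
$$

Since $\Psi\le\Psi^*$, the limit $\check P$ is a maximizer almost surely.

Let $\psi$ and $\chi$ be bounded and continuous, and let $\Pi^l$ denote the pinned posteriors of the discretized model. Step 1 gives

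$$
\mathbb E[\chi(B_l,\zeta_l)\psi(P_l)]=\mathbb E[\chi(B_l,\zeta_l)\,\Pi^l_{B_l,\zeta_l}(\psi)].
$$

The likelihood is continuous in $P$ and bounded away from zero. By (F3), $\Pi^l_{B,\zeta_l}(\psi)\to\Pi_{B,\zeta}(\psi)$ whenever $\zeta_l\to\zeta$ and the limiting base measure is nonzero. The extended continuous mapping theorem carries the identity to the limit, so $\check P\mid(B,\zeta)\sim\Pi_{B,\zeta}$.

Finally, (6) and (7) pass to the limit because $|B_l|\le n$ and $\log f_P(x_i)$ is bounded and continuous in $P$. ∎

### A.5 Proof of Corollary 1

Each divergence is convex, so it suffices to bound it for each component of the mixture.

(a) Fix a nonempty $B$. Let $g=\sum_{j\in B}\log s_j$ and $\pi_t\propto Le^{(t-1)g}$ on $F$, for $t\in[0,1]$. Since all $\alpha_j\ge1$,

$$
-\nabla^2\log\pi_t\succeq t\sum_{j\in B}\frac{a_ja_j^\top}{s_j^2}\succeq\frac t{|B|}\nabla g\nabla g^\top .
$$

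By (F1),

$$
\mathrm{KL}(\pi_1\,\|\,\pi_0)=\int_0^1t\operatorname{var}_{\pi_t}(g)\,dt\le|B|\le\dim F.
$$

(b) Let $h$ be the ratio of (5) to $L$, scaled so that $h(\theta_0)=1$. By (4), $|\log h|\le\rho\dim F$. With expectations under $\tilde\pi_F$, the total variation distance is

$$
\tfrac12\mathbb E\,|1-h/\mathbb Eh|\le\mathbb E|h-1|\le\mathbb Ee^{\rho\dim F}-1.
$$

(c) Given the data and all other labels, each label takes each value with probability at least $\beta=\nu_{\min}/\{\kappa(n+\nu)\}$. Hence $\mathrm{pr}(z_B=\zeta\mid x)\ge\beta^{|B|}$. It follows that $d\Pi_{B,\zeta}/d\Pi\le\beta^{-|B|}$, which gives the bound. ∎

### A.6 Proof of Proposition 2

Take $C$ invertible with $C^\top C=\Sigma^{-1}$, and take $c=\Sigma^{-1}\mu$. The solution is interior, and (8) determines $\eta$ from $\lambda$. Using $\det(I+XY)=\det(I+YX)$, the density (9) becomes proportional to $\tilde\pi(\theta)h(\lambda)J$, where

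$$
h(\lambda)=\exp\{-\tfrac12\lambda^\top A\Sigma A^\top\lambda-\lambda^\top s(\mu)\},\qquad\lambda>0.
$$

Let $\theta_0$ be a point where all $s_j>0$. Completing the square in $A^\top\lambda$ shows that $h(\lambda)$ is at most a constant times $e^{-\lambda^\top s(\theta_0)}$, so $h$ is integrable. The reweighted law is therefore the log-concave product law proportional to $\tilde\pi(\theta)h(\lambda)$. This proves exactness.

With expectations under this product law, the divergence equals $\log\mathbb EJ-\mathbb E\log J$. Expand

$$
J=\sum_Bc_B\prod_{j\in B}\lambda_j\prod_{j\notin B}s_j,
$$

where the $c_B\ge0$ are the principal minors of $A\Sigma A^\top$. Let $J_0$ be this polynomial evaluated at the means of the $\lambda_j$ and $s_j$. Hölder's inequality and (F2) give $\mathbb EJ\le m!\,J_0$. Convexity of log-sum-exp and (F2) give $\mathbb E\log J\ge\log J_0-\gamma m$. Subtracting proves the bound. ∎

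### A.7 Proof of Corollary 2

Put $\ell=R\max_i\|x_i\|_2$ and $t=\lceil8\ell+2\log n+2\rceil$. The kernel is $e^{x_i^\top z}$ times a function of $x_i$ and a function of $z$. Replace this exponential by its Taylor polynomial of degree $t-1$. The relative error is at most

$$
e^{2\ell}(e\ell/t)^t\le e^{2\ell-t}\le e^{-2}n^{-2}.
$$

The resulting kernel is positive and has rank at most $t^q$. It satisfies the hypothesis of (7) with $\epsilon=2e^{-2}n^{-2}$, so $\mathbb E|B|\le t^q+6e^{-2}<t^q+1$. ∎
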